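\documentclass[10pt,leqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\def\R{{\mathbb R}}
\def\A{{\mathcal A}}
\def\Om{\Omega}
\def\na{\nabla}
\def\p{\partial}
\def\e{\varepsilon}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Lipschitz regularity for Grad's adiabatic plasma equilibria}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the variational problem for adiabatic plasma equilibria, whose model case is
$$J[u]=\int_\Om|\na u|^2\,dx+\int_0^{|\Om|}\Big(\frac{du^*}{dV}\Big)^2dV,
\qquad u\in H^1_0(\Om),\quad 0\le u\le 1=\sup u,$$
where $u^*$ is the decreasing rearrangement of $u$. The Euler--Lagrange equation is Grad's ``queer'' differential equation, in which the nonlinearity involves two derivatives of the distribution function of the solution.

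We prove that every minimizer is Lipschitz continuous up to the boundary, in every smooth bounded domain of every dimension. The result covers the Grad--Shafranov equation with prescribed entropy and safety factor of bounded variation, for which it yields equilibria with bounded magnetic field and bounded pressure. In this class of data, Lipschitz regularity is optimal.

The proof rests on a gradient bound for minimizers of the Dirichlet energy plus an arbitrary function of the distribution of $u$ that is Lipschitz in total variation. The same bound gives the local Lipschitz continuity of minimizers of the Dirichlet integral when the volumes of any finite number of level sets are prescribed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

An axisymmetric plasma at rest in a toroidal vessel is described by a flux function $u$ on the cross section $\Om\Subset\{(r,z):r>0\}$. The magnetic field is ${\bf B}=\na u\times\na\varphi+g(u)\na\varphi$, where $\varphi$ is the toroidal angle, and the pressure is $p(u)$. The forces balance when $u$ solves the Grad--Shafranov equation
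\begin{equation}\label{GS}
\dv\Big(\frac{\na u}{r}\Big)+\frac{g(u)g'(u)}{r}+r\,p'(u)=0.
\end{equation}
If $p$ and $g$ are given, this is a semilinear equation. However, a slowly evolving, perfectly conducting plasma does not conserve $p$ and $g$. It conserves the mass, the entropy and the toroidal flux between any two level sets of $u$. The natural data are then an entropy profile $K$ and a safety factor $q$, and
\begin{equation}\label{laws}
g(t)=\frac{2\pi q(t)}{m_1(t)},\quad p(t)=\frac{K(t)}{m_2(t)^\gamma},
\qquad\text{with}\quad
m_1(t)=\int_{\{u=t\}}\frac{d\ell}{r|\na u|},\quad
m_2(t)=\int_{\{u=t\}}\frac{r\,d\ell}{|\na u|}.
\end{equation}
Here $\gamma>1$ is the adiabatic exponent. This is the problem of Grad, Hu and Stevens~\cite{GHS}, and its energy is that of Kruskal and Kulsrud~\cite{KK}. In a straight cylinder, with $\gamma=2$ and constant profiles, it reduces to
\begin{equation}\label{queer}
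\Delta u(x)=-(u^*)''\big(|\{u>u(x)\}|\big),
\end{equation}
where $u^*$ is the decreasing rearrangement of $u$. The two sides of~\eqref{queer} have the same order, and the right hand side is nonlocal.

Much of the mathematical literature on these ``queer'' equations concerns milder variants, in which $(u^*)''$ is absent; see for instance~\cite{MoT,CT}. The variational study of~\eqref{queer} itself was begun by Laurence and Stredulinsky~\cite{LS1}, who later developed an approximation by multilayer Bernoulli problems in convex planar domains~\cite{LS2}. To our knowledge, it has remained open whether minimizers in a general domain have bounded gradient, even for~\eqref{queer} in the plane. In physical terms, the question is whether the magnetic field is bounded.

The difficulty can be described in the language of free boundaries. Every level set of $u$ may carry a jump of $|\na u|^2$, whose size is determined by the volumes that $u$ gives to its levels. For finitely many volumes, one can compare the energy with a linear one whose coefficient depends on the minimizer, as done by Aguilera, Alt and Caffarelli~\cite{AAC} for a volume constraint and by Dipierro, Karakhanyan and Valdinoci~\cite{DKV} for a nonlinear function of two volumes. Harmonic replacement then gives $\na u\in BMO$, and the Lipschitz bound comes from the monotonicity formula of Alt, Caffarelli and Friedman~\cite{ACF}. This last step concerns a single level. So do the estimates for singular perturbations in~\cite{Caf,NST} and the recent method of~\cite{DHN}. Here there is a continuum of levels, and we do not even know that the total size of the jumps is finite.

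In this paper we prove the Lipschitz bound in all dimensions, with no assumption on the geometry of the domain or on the topology of the level sets.

\subsection{Problem set-up}
Let $\Om\subset\R^n$, $n\ge2$, be open and bounded. Let $a,Q_1,\dots,Q_N$ be Lipschitz functions on $\overline\Om$, bounded below by a positive constant. For $v\in H^1(\Om)$ we set
$$D[v]:=\int_\Om a|\na v|^2\,dx,\qquad
\mu_j[v](A):=\int_{\{v\in A\}}Q_j\,dx\quad\text{for Borel sets }A\subset\R.$$
We denote by $m_j[v]$ the density on $(0,1)$ of the absolutely continuous part of $\mu_j[v]$. Since the weights are comparable, so are these densities:
\begin{equation}\label{comp}
C^{-1}m_1[v]\le m_j[v]\le C\,m_1[v]\qquad\text{a.e. in }(0,1).
\end{equation}
We fix exponents $\alpha_j$ and profiles $k_j$ such that
\begin{equation}\label{hyp}
0<\alpha_j\le\alpha_1,\qquad 0\le k_j\in BV(0,1),\qquad \kappa:=\operatorname{ess\,inf}k_1>0,
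\end{equation}
and we minimize
\begin{equation}\label{J}
J[v]:=D[v]+U[v],\qquad U[v]:=\sum_{j=1}^N\int_0^1k_j(t)\,m_j[v](t)^{-\alpha_j}\,dt,
\end{equation}
in the class
$$\A:=\{v\in H^1_0(\Om):\ 0\le v\le1\}.$$
The integrand of $U$ is $0$ where $k_j=0$, and $+\infty$ where $k_j>0=m_j[v]$. In particular, finite energy forces $\sup v=1$. As in~\cite{LS1}, no topology is prescribed, and $m_j[v](t)$ accounts for all the components of $\{v=t\}$ together.

Two cases are of special interest.
\begin{itemize}
\item If $N=1$ and $a=Q_1=k_1=\alpha_1=1$, then $U[v]=\int_0^{|\Om|}((v^*)')^2$ whenever $U[v]<\infty$. This is the functional associated with~\eqref{queer}.
\item Problem~\eqref{GS}--\eqref{laws}, with $1<\gamma\le2$ and $|q|$ bounded away from zero, corresponds to $n=N=2$ and
\begin{equation}\label{tok}
a=\frac1{2r},\qquad (Q_1,k_1,\alpha_1)=\Big(\frac1r,\,2\pi^2q^2,\,1\Big),\qquad
(Q_2,k_2,\alpha_2)=\Big(r,\,\frac{K}{\gamma-1},\,\gamma-1\Big).
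\end{equation}
The pressure is allowed to vanish, for instance at the edge of the plasma.
\end{itemize}

\subsection{Main results}
Our main result is the following:

\begin{thm}\label{main}
Assume~\eqref{hyp}. Then $J$ attains its minimum in $\A$, and every minimizer $u$ is locally Lipschitz continuous in $\Om$. If $\p\Om$ is smooth, then $u\in C^{0,1}(\overline\Om)$ and
$$\|\na u\|_{L^\infty(\Om)}\le C,$$
where $C$ depends only on $\Om$, $a$, $Q_j$, $k_j$ and $\alpha_j$.
\end{thm}

Minimizers are weak equilibria. To state this, choose a Borel set $Z\subset[0,1]$ of zero length which contains $0$ and $1$ and carries the singular part of $\mu_1[u]$. Define
\begin{equation}\label{pj}
p_j:=\alpha_j\,k_j\,m_j[u]^{-1-\alpha_j}\quad\text{in }[0,1]\setminus Z,\qquad p_j:=0\quad\text{in }Z.
\end{equation}

\begin{thm}\label{force}
Assume~\eqref{hyp} and let $u$ minimize $J$ in $\A$. Then $p_j(u)\in L^\infty(\Om)$ and, for every $X\in C_c^\infty(\Om,\R^n)$,
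\begin{equation}\label{balance}
\int_\Om\Big(|\na u|^2\dv(aX)-2a\,\na u\cdot DX\,\na u\Big)=\sum_{j=1}^N\int_\Om p_j(u)\dv(Q_jX).
\end{equation}
\end{thm}

When $u$ and $p_j$ are smooth, \eqref{balance} says that $2\dv(a\na u)+\sum_jQ_jp_j'(u)=0$ in $\{\na u\neq0\}$. In the case~\eqref{tok} we have $p_1=g^2/2$ and $p_2=p$, so this is~\eqref{GS}. Hence in every smooth axisymmetric vessel there is an equilibrium obeying~\eqref{laws} with ${\bf B},p\in L^\infty$.

The regularity in Theorem~\ref{main} cannot be improved under~\eqref{hyp}. Indeed, a jump of a profile can create a current sheet:

\begin{prop}\label{sharp}
Let $\Om=B_1$, $N=1$ and $a=Q_1=\alpha_1=1$. Let $k_1$ take two different positive constant values in $(0,1/2)$ and $(1/2,1)$. Then $J$ has a minimizer which is not in $C^1(\Om)$.
\end{prop}

We do not address whether smooth profiles give more than Lipschitz regularity, nor whether minimizers are unique.

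Theorem~\ref{main} follows from a general estimate, in which the form of $U$ plays no role. We measure the distance between the distributions of two functions by
$$d(u,v):=\sum_{j=1}^N\big\|\mu_j[u]-\mu_j[v]\big\|,$$
where $\|\cdot\|$ is the total variation norm.

\begin{defn}\label{def}
Let $\Lambda>0$. A function $u\in H^1(\Om)$ is a \emph{$\Lambda$-minimizer} in $\Om$ if
$$D[u]\le D[v]+\Lambda\,d(u,v)\qquad\text{for all }v\in u+H^1_0(\Om).$$
\end{defn}

Any minimizer of $D[v]+\Phi(\mu_1[v],\dots,\mu_N[v])$ is a $\Lambda$-minimizer, provided that $\Phi$ is $\Lambda$-Lipschitz in total variation. No convexity, monotonicity or differentiability of $\Phi$ is required.

\begin{thm}\label{general}
Let $u$ be a $\Lambda$-minimizer in $\Om$. If $B_{2\rho}(x_0)\subset\Om$ and $\rho\le1$, then
\begin{equation}\label{int}
\|\na u\|^2_{L^\infty(B_\rho(x_0))}\le C\Big(\fint_{B_{2\rho}(x_0)}|\na u|^2+\Lambda\Big).
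\end{equation}
If $\p\Om$ is smooth and $u\in H^1_0(\Om)$, then
\begin{equation}\label{glob}
\|\na u\|^2_{L^\infty(\Om)}\le C\Big(\int_{\Om}|\na u|^2+\Lambda\Big).
\end{equation}
The constant depends only on $n$, $N$, and the bounds and Lipschitz constants of $a$ and $Q_j$. In~\eqref{glob} it also depends on $\Om$.
\end{thm}

A second application concerns the problem with prescribed volumes of level sets, introduced by Ambrosio, Fonseca, Marcellini and Tartar~\cite{AFMT} as a model for immiscible fluids. Tilli~\cite{Til} proved existence and H\"older continuity of minimizers for any number of levels, and Lipschitz continuity for two levels. Extensions are in~\cite{MT,ST}, and Lipschitz bounds under structural hypotheses, in a vector valued setting, are in~\cite{LT}. In the scalar case we need no restriction on the levels:

\begin{thm}\label{levels}
Let $\Om$ be connected, let $l_1<\dots<l_M$, and let $\beta_i>0$ satisfy $\sum_i\beta_i<|\Om|$. Suppose that $u\in H^1(\Om)$ satisfies $|\{u=l_i\}|=\beta_i$ for all $i$, and minimizes $\int_\Om|\na v|^2$ among the functions $v\in u+H^1_0(\Om)$ with the same property. Then $u$ is locally Lipschitz continuous in $\Om$.
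\end{thm}

The proof of Theorem~\ref{general} uses the $P$-function of Modica~\cite{Mod}. For a solution of $2\Delta v=F'(v)$, this is $P=|\na v|^2-F(v)$, and Modica's differential inequality for $P$ has a drift of size $|F'|$, which we cannot control. The drift disappears when the inequality is written in divergence form with the weight $|\na v|^{-2}$. Where $P$ is larger than the oscillation of $F$, this weight is comparable to $1/P$, and Moser's iteration applies.

\subsection{Organization of the paper}
Section~\ref{s:ex} contains the existence of minimizers and a lower bound for the densities $m_j[u]$. In Section~\ref{s:lin} we deduce that minimizers of $J$ are $\Lambda$-minimizers. The a priori estimate for semilinear equations is proved in Section~\ref{s:P}, and it is used in Section~\ref{s:lip} to establish Theorems~\ref{general} and~\ref{main}. Theorem~\ref{force}, Proposition~\ref{sharp} and Theorem~\ref{levels} are proved in Sections~\ref{s:force}, \ref{s:sharp} and~\ref{s:levels}, respectively.

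\section*{Notation}
\begin{itemize}
\item $|A|$ is the Lebesgue measure of a set $A$ in $\R$ or $\R^n$, and $\fint$ denotes an average.
\item For a finite signed measure $\sigma$ on $\R$, $\|\sigma\|:=\sup\{\int F\,d\sigma:\ F\in C_c^\infty(\R),\ |F|\le1\}$.
\item $|Dk|$ is the total variation measure of $k\in BV(0,1)$. We always use the right continuous representative of $k$.
\item $\nu$ is the outer normal of $\p\Om$, and $H$ is the sum of the principal curvatures, positive for a ball.
\item $C$ denotes a positive constant which may change from line to line.
\end{itemize}

\section{Existence and basic properties of minimizers}\label{s:ex}

Condition~\eqref{hyp} is assumed in this section and in the next one.

\begin{lem}\label{exist}
The minimum $J_0$ of $J$ in $\A$ is attained and finite.
\end{lem}

\begin{proof}
If $B_\rho(x_0)\subset\Om$, the function $v=(1-|x-x_0|^n/\rho^n)^+$ belongs to $\A$ and satisfies $m_j[v]\ge|B_\rho|\inf Q_j$. Hence $J[v]<\infty$.

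For $\alpha>0$ let $c_\alpha:=(1+\alpha)\alpha^{-\alpha/(1+\alpha)}$. For $k,m\ge0$ we have
$$k\,m^{-\alpha}=\sup_{\phi\ge0}\Big\{c_\alpha(k\phi^\alpha)^{\frac1{1+\alpha}}-m\phi\Big\}.$$
The expression in braces increases from $0$ to its supremum as $\phi$ goes from $0$ to $\alpha km^{-1-\alpha}$. We claim that, for $v\in\A$,
\begin{equation}\label{dual}
\int_0^1k_j\,m_j[v]^{-\alpha_j}\,dt=\sup_{0\le\phi\in C([0,1])}
\Big\{\int_0^1c_{\alpha_j}(k_j\phi^{\alpha_j})^{\frac1{1+\alpha_j}}\,dt-\int_\Om Q_j\,\phi(v)\,dx\Big\}.
\end{equation}
The inequality $\ge$ is clear. For the converse, take $\phi=\min\{\alpha_jk_jm_j[v]^{-1-\alpha_j},L\}$, redefined as $0$ on a null set carrying the singular part of $\mu_j[v]$. Approximate $\phi$ in $L^1(dt+d\mu_j[v])$ by continuous functions with values in $[0,L]$, and then let $L\to\infty$.

By~\eqref{dual}, $U$ is lower semicontinuous under a.e. convergence. A minimizing sequence is bounded in $H^1_0(\Om)$, so a subsequence converges weakly and a.e. to a minimizer.
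\end{proof}

The functional $U$ is not Lipschitz in total variation, because $m^{-\alpha}$ blows up at $m=0$. We handle this by removing the levels at which the density is small.

\begin{lem}\label{remove}
There is a constant $C_0$, depending only on the $Q_j$ and the $\alpha_j$, with the following property. Let $v\in\A$, let $I\subset(0,1)$ be an open interval, and let $A\subset I$ be a Borel set with $\theta:=|A|/|I|\le1/2$. Suppose that $m_1[v]\ge\ell$ a.e. in $I\setminus A$, for some $\ell\in(0,1]$. Then
\begin{equation}\label{rem}
J_0\le(1+C_0\theta)\Big(D[v]+\sum_j\int_{(0,1)\setminus A}k_j\,m_j[v]^{-\alpha_j}\,dt
+C_0\,\ell^{-\alpha_1}|A|\sum_j|Dk_j|(I)\Big).
\end{equation}
\end{lem}

\begin{proof}
Define the Lipschitz map $\Gamma:[0,1]\to[0,1]$ by $\Gamma(0)=0$ and
$$\Gamma'=0\ \text{ in }A,\qquad \Gamma'=(1-\theta)^{-1}\ \text{ in }I\setminus A,\qquad\Gamma'=1\ \text{ elsewhere}.$$
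Then $\Gamma(t)=t$ outside $I$, and $|\Gamma(t)-t|\le|A|$ everywhere. The function $\tilde v:=\Gamma(v)$ belongs to $\A$, and $D[\tilde v]\le(1-\theta)^{-2}D[v]$.

For a.e. $s\in(0,1)$, the set $\Gamma^{-1}(s)$ is a single point $t(s)\notin A$. Thus, for every Borel set $E\subset(0,1)$,
$$\mu_j[\tilde v](E)\ge\int_{\Gamma^{-1}(E)\setminus A}m_j[v]\,dt=\int_E\frac{m_j[v](t(s))}{\Gamma'(t(s))}\,ds.$$
This is a lower bound for $m_j[\tilde v]$. Changing variables back, we find that
\begin{equation}\label{Ut}
U[\tilde v]\le\sum_j\int_{(0,1)\setminus A}k_j(\Gamma(t))\,\Gamma'(t)^{1+\alpha_j}\,m_j[v](t)^{-\alpha_j}\,dt.
\end{equation}
For a.e. $t\in I\setminus A$ we have $\Gamma(t)\in I$, and so $|k_j(\Gamma(t))-k_j(t)|\le|Dk_j|\big(I\cap[t-|A|,t+|A|]\big)$. By Fubini's theorem,
$$\int_{I\setminus A}|k_j(\Gamma(t))-k_j(t)|\,dt\le2|A|\,|Dk_j|(I).$$
Moreover, \eqref{comp} and~\eqref{hyp} give $m_j[v]^{-\alpha_j}\le C\ell^{-\alpha_1}$ in $I\setminus A$. We insert these two estimates in~\eqref{Ut}. Since $(1-\theta)^{-2-\alpha_1}\le1+C\theta$ and $J_0\le J[\tilde v]$, we obtain~\eqref{rem}.
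\end{proof}

\begin{lem}\label{lower}
There is $\ell_0\in(0,1]$, depending only on the data, such that every minimizer $u$ satisfies $m_1[u]\ge\ell_0$ a.e. in $(0,1)$.
\end{lem}

\begin{proof}
Removing finitely many points from $(0,1)$, we split it into open intervals $I$ with $C_0\sum_j|Dk_j|(I)\le\kappa/2$. Fix one of them and let $A:=\{t\in I:\ m_1[u](t)<\ell\}$. We have
$$\kappa\,\ell^{-\alpha_1}|A|\le\int_Ak_1\,m_1[u]^{-\alpha_1}\,dt\le J_0.$$
In particular $|A|\le|I|/2$ for small $\ell$. Lemma~\ref{remove}, applied to $u$, then yields
$$J_0\le\Big(1+\frac{C_0|A|}{|I|}\Big)\Big(J_0-\frac\kappa2\,\ell^{-\alpha_1}|A|\Big)
\le J_0+|A|\Big(\frac{C_0J_0}{|I|}-\frac\kappa2\,\ell^{-\alpha_1}\Big).$$
The last bracket is negative for small $\ell$, and then $|A|=0$.
\end{proof}

\section{Linearization of the internal energy}\label{s:lin}

We can now replace $U$ by a linear penalization. This is the analogue, for a continuum of volumes, of the comparisons in~\cite{AAC,DKV}.

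\begin{prop}\label{lin}
There is $\Lambda>0$, depending only on the data, such that every minimizer of $J$ in $\A$ is a $\Lambda$-minimizer in $\Om$.
\end{prop}

\begin{proof}
Let $u$ be a minimizer, let $v\in H^1_0(\Om)$, and set $\tau:=d(u,v)$. We take $\Lambda\ge4J_0/\ell_0$. Since $D[u]\le J_0$, there is nothing to prove unless
$$\tau\le\ell_0/4\qquad\text{and}\qquad D[v]\le J_0.$$
Let $\hat v:=\min\{v^+,1\}\in\A$. Then $D[\hat v]\le D[v]$, and $\mu_j[\hat v]=\mu_j[v]$ in $(0,1)$. Consequently,
\begin{equation}\label{L1}
\sum_j\int_0^1\big|m_j[\hat v]-m_j[u]\big|\,dt\le\tau.
\end{equation}
Let $A:=\{t\in(0,1):\ m_1[\hat v](t)<\ell_0/2\}$. By Lemma~\ref{lower} and~\eqref{L1}, we have $|A|\le2\tau/\ell_0\le1/2$. Outside $A$, all the densities $m_j[\hat v]$ and $m_j[u]$ are at least $\ell_0/C$. The functions $m\mapsto m^{-\alpha_j}$ are Lipschitz in $[\ell_0/C,\infty)$, and so~\eqref{L1} gives
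$$\sum_j\int_{(0,1)\setminus A}k_j\,m_j[\hat v]^{-\alpha_j}\,dt\le U[u]+C\tau.$$
We apply Lemma~\ref{remove} to $\hat v$, with $I=(0,1)$ and $\ell=\ell_0/2$, and we get
$$D[u]+U[u]=J_0\le(1+C\tau)\big(D[v]+U[u]+C\tau\big)\le D[v]+U[u]+C\tau.$$
Subtracting $U[u]$ completes the proof.
\end{proof}

\section{Gradient estimates for semilinear equations with bounded potential}\label{s:P}

For a function $v$ we write
\begin{equation}\label{Y}
w:=|\na v|^2,\qquad Y:=2\big(D^2v\,\na v-\Delta v\,\na v\big).
\end{equation}
The field $Y$ and its boundary flux are familiar from global gradient estimates, see for instance~\cite{CM}. We use it with the weight $1/w$. The next lemma does not involve any equation.

\begin{lem}\label{ident}
Let $v\in W^{2,p}_{\rm loc}(\Om)$ with $p>n$. Let $0\le\phi\in H^1(\Om)\cap L^\infty(\Om)$ have compact support in $\Om\cap\{w>0\}$. Then
\begin{equation}\label{key}
\int_\Om\frac{Y\cdot\na\phi}{w}\le\int_\Om\frac{|Y|^2}{2w^2}\,\phi .
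\end{equation}
If $\p\Om$ is smooth and $v\in W^{2,p}(\Om)\cap H^1_0(\Om)$, one may take $\phi$ with compact support in $\overline\Om\cap\{w>0\}$, provided that $-2\int_{\p\Om}H\phi$ is added to the right hand side.
\end{lem}

\begin{proof}
Suppose first that $v$ is smooth. Then $\dv Y=2|D^2v|^2-2(\Delta v)^2$ and $\na w=Y+2\Delta v\,\na v$. Therefore, in $\{w>0\}$,
$$w^2\dv\frac Yw=2w|D^2v|^2-2w(\Delta v)^2-|Y|^2-2\Delta v\;Y\cdot\na v.$$
On the other hand,
$$w|D^2v|^2\ge|D^2v\,\na v|^2=\Big|\frac Y2+\Delta v\,\na v\Big|^2=\frac{|Y|^2}4+\Delta v\;Y\cdot\na v+w(\Delta v)^2.$$
These two formulas give
$$\dv\frac Yw\ge-\frac{|Y|^2}{2w^2}.$$
If $v=0$ on $\p\Om$, then $\na v=v_\nu\,\nu$ and $\Delta v=v_{\nu\nu}+Hv_\nu$ there, so that $Y\cdot\nu=-2Hw$. Both claims follow by integrating by parts.

In the general case, we approximate $v$ in $W^{2,p}$ by smooth functions. In the first statement we use mollification. In the second we solve the Dirichlet problem with smooth approximations of $\Delta v$. The convergence also holds in $C^1$, so the approximations of $w$ stay away from zero on the support of $\phi$. Those of $Y$ converge in $L^2$, and we may pass to the limit.
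\end{proof}

\begin{prop}\label{apriori}
Let $\Lambda,\e>0$. Let $F_j\in C^1(\R)$ satisfy $|F_j|\le\Lambda$, and let $|f|\le\e$. Suppose that $v\in W^{2,p}_{\rm loc}(\Om)$, with $p>n$, solves
\begin{equation}\label{semi}
2\dv(a\na v)=\sum_{j=1}^NQ_j\,F_j'(v)+f\qquad\text{in }\Om.
\end{equation}
Then $v$ satisfies~\eqref{int} with $\Lambda+\e^2$ in place of $\Lambda$. If $\p\Om$ is smooth and $v\in W^{2,p}(\Om)\cap H^1_0(\Om)$, the same is true for~\eqref{glob}. The constants are as in Theorem~\ref{general}; in particular they do not depend on $F_j'$.
\end{prop}

\begin{proof}
We define
$$G(x,t):=\sum_j\frac{Q_j(x)}{a(x)}\,\big(F_j(t)+\Lambda\big),\qquad h:=\frac{f-2\na a\cdot\na v}{a}.$$
Then $0\le G\le C\Lambda$, $|\na_xG|\le C\Lambda$ and $|h|\le C(\e+\sqrt w)$. Equation~\eqref{semi} becomes $2\Delta v=G_t(x,v)+h$. The function
$$P:=w-G(x,v)$$
is continuous and belongs to $W^{1,p}_{\rm loc}(\Om)$, or to $W^{1,p}(\Om)$ in the global case. The terms containing $G_t$ cancel in its gradient:
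\begin{equation}\label{gradP}
\na P=Y+2\Delta v\,\na v-G_t\na v-\na_xG=Y+b,\qquad b:=h\na v-\na_xG(x,v).
\end{equation}
We set
$$L:=\Lambda+\e^2+\sup G\le C(\Lambda+\e^2),\qquad z:=\max\{P,L\},\qquad E:=\{P>L\}.$$
From the bounds on $G$ and $h$ we see that
\begin{equation}\label{onE}
z\le w\le2z\quad\text{and}\quad|b|\le Cz\quad\text{in }E,\qquad\text{while}\quad w\le2z\quad\text{and}\quad z\le w+L\quad\text{in }\Om.
\end{equation}

Let $\beta\ge1$. Let $\eta\ge0$ be a cutoff function in $B_{2\rho}(x_0)$ in the interior case, and let $\eta\equiv1$ in the global case. The boundary integrals below appear only in the latter. The function $\phi:=\eta^2(z^\beta-L^\beta)$ is supported in $\{w\ge L\}$, so it is admissible in Lemma~\ref{ident}. In $E$ we have $Y=\na z-b$, and hence
$$\tfrac12|Y|^2\le\tfrac23|\na z|^2+2|b|^2.$$
Let $d\lambda:=\chi_E\,z^{\beta-1}w^{-1}dx$. Using $0\le z^\beta-L^\beta\le z^\beta\le z^{\beta-1}w$ in $E$, we obtain from Lemma~\ref{ident} that
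\begin{align*}
\beta\int\eta^2|\na z|^2\,d\lambda\le{}&\int\Big(\beta\eta^2|b||\na z|+2\eta|\na\eta|\,z\,\big(|\na z|+|b|\big)\Big)\,d\lambda\\
&+\int\eta^2\Big(\tfrac23|\na z|^2+2|b|^2\Big)\,d\lambda+C\int_{\p\Om}\eta^2z^\beta.
\end{align*}
Since $\beta-\frac23\ge\frac\beta3$, Young's inequality and the bound $|b|\le Cz$ give
$$\beta\int\eta^2|\na z|^2\,d\lambda\le C\int\big(\beta\eta^2+|\na\eta|^2\big)z^2\,d\lambda+C\int_{\p\Om}\eta^2z^\beta.$$
By~\eqref{onE}, the measure $d\lambda$ lies between $\frac12\chi_Ez^{\beta-2}dx$ and $\chi_Ez^{\beta-2}dx$. Also $\na z=0$ a.e. outside $E$. Thus $\zeta:=\eta z^{\beta/2}$ satisfies
$$\int_\Om|\na\zeta|^2\le C\beta^2\int_\Om\big(\eta^2+|\na\eta|^2\big)z^\beta+C\beta\int_{\p\Om}\zeta^2.$$
The last term is absorbed by the trace inequality $\int_{\p\Om}\zeta^2\le s\int_\Om|\na\zeta|^2+Cs^{-1}\int_\Om\zeta^2$, with $s$ a small multiple of $1/\beta$. We conclude that
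\begin{equation}\label{cacc}
\int_\Om\big|\na(\eta z^{\beta/2})\big|^2\le C\beta^2\int_\Om\big(\eta^2+|\na\eta|^2\big)z^\beta\qquad\text{for all }\beta\ge1.
\end{equation}

Now Moser's iteration applies. Let $\chi:=n/(n-2)$ if $n\ge3$ and $\chi:=2$ if $n=2$. Let $\rho_i:=(1+2^{-i})\rho$, and let $M_i:=\big(\rho^{-n}\int_{B_{\rho_i}(x_0)}z^{\chi^i}\big)^{\chi^{-i}}$. Since $\rho\le1$, the Sobolev inequality and~\eqref{cacc} with $\beta=\chi^i$ give $M_{i+1}\le(C4^i\chi^{2i})^{\chi^{-i}}M_i$. The product of these factors converges, so
$$\sup_{B_\rho(x_0)}z\le C\fint_{B_{2\rho}(x_0)}z.$$
With $\eta\equiv1$, the same iteration gives $\sup_\Om z\le C\int_\Om z$. The desired estimates follow from the last two inequalities in~\eqref{onE}.
\end{proof}

\section{Lipschitz continuity of the minimizers}\label{s:lip}

We now approximate an arbitrary $\Lambda$-minimizer by solutions of equations of the form~\eqref{semi}. The total variation is regularized through its dual formulation, which keeps the bound $|F_j|\le\Lambda$. A small extra term selects the given minimizer, as in the selection principle of~\cite{CL}.

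\begin{proof}[Proof of Theorem~\ref{general}]
\emph{Step 1: regularization of the total variation.}
We work in the Hilbert space $H^3(\R)$, whose elements are of class $C^2$ with bounded derivatives up to the second order. We write $\|\cdot\|_3$ for its norm and $\|\cdot\|_{-3}$ for the dual norm. For $\delta>0$ and a finite signed measure $\sigma$, let
$$R_\delta(\sigma):=\max\Big\{\int F\,d\sigma-\delta\|F\|_3^2:\ F\in H^3(\R),\ |F|\le\Lambda\Big\}.$$
The maximum is attained at a unique $F_\sigma$, by strong concavity. We have $R_\delta\ge0=R_\delta(0)$ and
\begin{equation}\label{mono}
R_\delta(\sigma)\nearrow\Lambda\|\sigma\|\qquad\text{as }\delta\searrow0.
\end{equation}
Strong concavity also shows that every admissible $F$ satisfies
$$\int F\,d\sigma-\delta\|F\|_3^2\le R_\delta(\sigma)-\delta\|F-F_\sigma\|_3^2.$$
We add $\int F\,d(\sigma'-\sigma)$ to both sides and maximize in $F$. This gives
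\begin{equation}\label{tangent}
R_\delta(\sigma')\le R_\delta(\sigma)+\int F_\sigma\,d(\sigma'-\sigma)+\frac1{4\delta}\|\sigma'-\sigma\|_{-3}^2.
\end{equation}
Moreover, $\delta\|F_\sigma\|_3^2\le\Lambda\|\sigma\|$. Since the elements of $H^3(\R)$ are Lipschitz, we also have
\begin{equation}\label{weak}
\big\|\mu_j[v]-\mu_j[v']\big\|_{-3}\le C\|v-v'\|_{L^1(\Om)}.
\end{equation}
It follows that $v\mapsto R_\delta(\mu_j[v]-\mu_j[u])$ is continuous in $L^1(\Om)$.

\emph{Step 2: the approximating problems.}
Fix $\e>0$ and let $\omega(s):=\sqrt{1+s^2}-1$. By the direct method, the functional
$$I_\delta[v]:=D[v]+\sum_jR_\delta\big(\mu_j[v]-\mu_j[u]\big)+\e\int_\Om\omega(v-u)$$
has a minimizer $v_\delta$ in $u+H^1_0(\Om)$. We claim that
\begin{equation}\label{conv}
v_\delta\to u\quad\text{in }H^1(\Om)\quad\text{as }\delta\to0.
\end{equation}
Indeed, $D[v_\delta]\le I_\delta[v_\delta]\le I_\delta[u]=D[u]$. Hence any sequence $\delta\to0$ has a subsequence along which $v_\delta$ converges, weakly in $H^1(\Om)$ and strongly in $L^2(\Om)$, to some $v\in u+H^1_0(\Om)$. For each fixed $\delta_0$, the monotonicity in~\eqref{mono} gives
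$$I_{\delta_0}[v]\le\liminf I_{\delta_0}[v_\delta]\le\liminf I_\delta[v_\delta]\le D[u].$$
Letting $\delta_0\to0$ and using Definition~\ref{def}, we find that
$$D[v]+\Lambda\,d(u,v)+\e\int_\Om\omega(v-u)\le D[u]\le D[v]+\Lambda\,d(u,v).$$
Therefore $v=u$. Since $D[v_\delta]\le D[u]$, the convergence is strong, and~\eqref{conv} is proved.

\emph{Step 3: the equation.}
Let $F_j:=F_\sigma$ for $\sigma=\mu_j[v_\delta]-\mu_j[u]$, and let $\psi\in C_c^\infty(\Om)$. By~\eqref{tangent} and~\eqref{weak}, as $s\to0$,
$$0\le I_\delta[v_\delta+s\psi]-I_\delta[v_\delta]\le
s\int_\Om\Big(2a\na v_\delta\cdot\na\psi+\sum_jQ_jF_j'(v_\delta)\psi+\e\,\omega'(v_\delta-u)\psi\Big)+O(s^2).$$
Since $s$ can have either sign, $v_\delta$ solves~\eqref{semi} with $f=\e\,\omega'(v_\delta-u)$. Here $|F_j|\le\Lambda$ and $|f|\le\e$.

For fixed $\delta$ the right hand side of~\eqref{semi} is bounded, and $a$ is Lipschitz. Thus $v_\delta\in W^{2,p}_{\rm loc}(\Om)$ for all $p<\infty$. If $\p\Om$ is smooth and $u\in H^1_0(\Om)$, then $v_\delta\in W^{2,p}(\Om)\cap H^1_0(\Om)$; see~\cite[Chapters~8 and~9]{GT}. We apply Proposition~\ref{apriori} to $v_\delta$, let $\delta\to0$ using~\eqref{conv}, and finally let $\e\to0$. This proves~\eqref{int} and~\eqref{glob}.
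\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Minimizers exist by Lemma~\ref{exist}. By Proposition~\ref{lin}, each of them is a $\Lambda$-minimizer, with $\Lambda$ depending only on the data, and it satisfies $D[u]\le J_0$. The conclusion follows from Theorem~\ref{general}.
\end{proof}

\section{Force balance}\label{s:force}

\begin{proof}[Proof of Theorem~\ref{force}]
The functions $p_j$ are essentially bounded, by Lemma~\ref{lower} and~\eqref{comp}. They vanish in $Z$, and $\mu_1[u]$ is absolutely continuous outside $Z$. Hence $p_j(u)$ is a well defined element of $L^\infty(\Om)$.

For small $s$, let $\Phi_s:=\mathrm{id}+sX$ and $u_s:=u\circ\Phi_s^{-1}\in\A$. A change of variables gives
\begin{equation}\label{dD}
D[u_s]=D[u]+s\int_\Om\Big(|\na u|^2\dv(aX)-2a\,\na u\cdot DX\,\na u\Big)+o(s).
\end{equation}
It also shows that $\mu_j[u_s]$ is the image under $u$ of the measure $Q_j^s\,dx$, where $Q_j^s:=(Q_j\circ\Phi_s)\det D\Phi_s$. The quotients $(Q_j^s-Q_j)/s$ are uniformly bounded and converge a.e. to $\dv(Q_jX)$. In particular,
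$$\big|m_j[u_s]-m_j[u]\big|\le C|s|\,m_j[u].$$
Since $U[u]<\infty$, Taylor's formula and~\eqref{pj} give
\begin{align*}
U[u_s]-U[u]&=-\sum_j\int_0^1p_j\,\big(m_j[u_s]-m_j[u]\big)\,dt+O(s^2)\\
&=-\sum_j\int_\Om p_j(u)\,(Q_j^s-Q_j)\,dx+O(s^2)
=-s\sum_j\int_\Om p_j(u)\dv(Q_jX)+o(s).
\end{align*}
Together with~\eqref{dD} and the minimality of $u$, this proves~\eqref{balance}.
\end{proof}

\section{Minimizers with discontinuous gradient}\label{s:sharp}

\begin{proof}[Proof of Proposition~\ref{sharp}]
Schwarz symmetrization preserves $U$ and does not increase $D$. Hence there is a minimizer $u=u(r)$ which is radial and nonincreasing. Suppose by contradiction that $u\in C^1(\Om)$.

Let $\rho(t)$ be the radius of the ball $\{u>t\}$, and let $S(r):=n|B_1|r^{n-1}$. By Lemma~\ref{lower}, $r_0:=\rho(1/2)\in(0,1)$. Almost every $t\in(0,1)$ is a regular value of $r\mapsto u(r)$, and for such $t$ we have $m_1[u](t)=S/|u_r|$, evaluated at $r=\rho(t)$.

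Let $\psi\in C_c^\infty(1/2,1)$. Since $k_1$ is constant in $(1/2,1)$, the coarea formula gives, for small $s$,
$$J[u+s\psi(u)]=\int_0^1(1+s\psi'(t))^2\,|u_r|\Big(S+\frac{k_1(t)}{S}\Big)\Big|_{r=\rho(t)}\,dt.$$
By minimality, $|u_r|(S+k_1/S)$ is constant for a.e. $t\in(1/2,1)$, and this constant is positive. Letting $t\searrow1/2$, we obtain $u_r(r_0)\neq0$. Consequently, $p_1(u)=k_1(u)\,u_r^2/S^2$ a.e. near $r_0$.

We now take $X=\xi(r)\,x/r$ in~\eqref{balance}, with $\xi$ supported near $r_0$, and find that
$$\int\big(u_r^2+p_1(u)\big)\,\xi'\,r^{n-1}\,dr=(n-1)\int\big(u_r^2-p_1(u)\big)\,\xi\,r^{n-2}\,dr.$$
Thus $u_r^2+p_1(u)=u_r^2\big(1+k_1(u)/S^2\big)$ agrees a.e. with a Lipschitz function near $r_0$. This is impossible, because $u_r$ is continuous and nonzero at $r_0$, while $k_1(u(r))$ jumps there.
\end{proof}

\section{Level sets of prescribed volume}\label{s:levels}

\begin{proof}[Proof of Theorem~\ref{levels}]
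We take $N=1$ and $a=Q_1=1$, and we show that $u$ is a $\Lambda$-minimizer near any given $x_0\in\Om$. For this we use Almgren's volume-fixing variations~\cite{Alm}.

Let $E_i:=\{u=l_i\}$. The linear map
$$C_c^\infty(\Om\setminus\{x_0\},\R^n)\ni X\longmapsto\Big(\int_{E_i}\dv X\Big)_{i=1}^M\in\R^M$$
is onto. Otherwise, a nontrivial combination $\sum_ic_i\chi_{E_i}$ would be a.e. constant in the connected set $\Om\setminus\{x_0\}$. This cannot happen, since each $E_i$ and the complement of their union have positive measure.

Hence there are fields $X_1,\dots,X_M$ with $\int_{E_i}\dv X_k=\delta_{ik}$. Their supports do not meet the closure of some ball $B=B_\rho(x_0)\Subset\Om$. For small $s\in\R^M$, the map $\Phi_s:=\mathrm{id}+\sum_ks_kX_k$ is a diffeomorphism of $\Om$ which is the identity in $B$ and near $\p\Om$. By the inverse function theorem, there is $\tau_0>0$ such that, whenever $|y|\le\tau_0$, we can solve
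$$|\Phi_s(E_i)|-|E_i|=y_i\quad\text{for }i=1,\dots,M,\qquad\text{with }|s|\le2|y|.$$

Let $v\in u+H^1_0(B)$, extended by $u$ to $\Om$, and let $\tau:=d(u,v)$. This distance is the same whether it is computed in $B$ or in $\Om$. The vector with components $y_i:=\beta_i-|\{v=l_i\}|$ satisfies $|y|\le\tau$. If $\tau\le\tau_0$, we choose $s$ as above. Since $\Phi_s$ moves only points at which $v=u$, the function $v\circ\Phi_s^{-1}$ satisfies all the volume constraints, and
$$D[u]\le D[v\circ\Phi_s^{-1}]\le D[v]+C|s|\,D[u]\le D[v]+C\tau\,D[u].$$
If instead $\tau>\tau_0$, then $D[u]\le D[v]+\tau D[u]/\tau_0$. In both cases we subtract the energy in $\Om\setminus B$, and we see that $u$ is a $\Lambda$-minimizer in $B$, for some $\Lambda$ independent of $v$. By Theorem~\ref{general}, $u$ is Lipschitz continuous near $x_0$.
\end{proof}

\end{document}
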